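\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spann}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\eqs}{{\mathfrak X}}
\newcommand{\Ld}{\mathcal{L}_{\mathrm{diag}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short construction of an HI algebra of diagonal operators]
{A short construction of a Hereditarily Indecomposable Banach algebra
of diagonal operators}
\author{Claude}
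\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Argyros,
Deliyanni and Tolias: there is a quasi-reflexive Hereditarily
Indecomposable space with a Schauder basis whose algebra of diagonal
operators is isometric to its dual, is Hereditarily Indecomposable,
and consists of compact perturbations of scalars. We show that a
suitable multiplication is present in every space whose basis
dominates the summing basis and satisfies a mild lower estimate on
blocks. It therefore need not be built into the norm. What remains is
an ordinary HI construction, in which one induction replaces the basic
inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the algebra $\Ld(X)$ of bounded operators on a
Banach space $X$ which are diagonal with respect to a given Schauder
basis. Recall that an infinite dimensional Banach space is
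Hereditarily Indecomposable (HI) if no closed subspace is the direct
sum of two infinite dimensional closed subspaces. The first such space
is due to W.T. Gowers and B. Maurey \cite{GM}. S.A. Argyros,
I. Deliyanni and A.G. Tolias discovered that $\Ld(X)$ can itself be HI
\cite[Theorem 1.4]{ADT}. Our purpose is to give a simpler proof of
their theorem. As in \cite{ADT}, the scalars are real.

\begin{theorem}\label{thA}
There is an HI space $\eqs$, quasi-reflexive of order one, with a
normalized bimonotone Schauder basis $(e_n)_{n\in\N}$ such that the
following hold.
\begin{enumerate}
\item[(i)] The dual $\eqs^*$ is HI.
\item[(ii)] The map $e_n^*\mapsto e_n^*\otimes e_n$ extends to an
isometry of $\eqs^*$ onto $\Ld(\eqs)$, which turns pointwise products
into compositions.
\item[(iii)] Each $T\in\Ld(\eqs)$ equals $\lambda I+K$ for some scalar
$\lambda$ and some compact operator $K$.
\end{enumerate}
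\end{theorem}

In \cite{ADT}, property (ii) is obtained by closing the norming set
under pointwise products at every stage of its definition. All the
estimates must then take these products into account. The hardest ones
concern the product of a special functional with an arbitrary
functional \cite[Section 5]{ADT}.

We construct the dual space instead, in the coordinates given by
successive differences, and we impose no multiplicative condition on
it. For a space $Y$ with a basis $(d_n)_{n\in\N}$, let $Y_*$ be the
closed linear span of $(d_n^*)_{n\in\N}$ in $Y^*$. For finitely
supported $y=\sum y(n)d_n$ and $q\in\N$ put
\[
s(y)=\sum_n y(n),\qquad \|y\|_q=\sup\sum_{l=1}^p\|E_ly\|.
\]
The supremum is over all $p\le q$ and all intervals $E_1<\cdots<E_p$
of $\N$, and $Ey$ denotes the restriction of $y$ to $E$.

\begin{theorem}\label{thB}
Let $Y$ have a normalized bimonotone basis $(d_n)_{n\in\N}$. Suppose
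that there are $C\ge1$ and $0<\alpha<\frac12$ such that
\begin{equation}\label{hyp}
|s(y)|\le\|y\|\qquad\text{and}\qquad \|y\|_q\le Cq^{\alpha}\|y\|
\end{equation}
for all finitely supported $y$ and all $q$. Then $Y$ is canonically
the dual of $Y_*$. Moreover, under an equivalent norm on $Y_*$, the
vectors $e_n=d_1^*+\cdots+d_n^*$ form a normalized bimonotone basis of
$Y_*$ with properties (ii) and (iii) of Theorem \ref{thA}.
\end{theorem}

The second inequality in \eqref{hyp} holds as soon as the norming set
is closed under the single operation $(\mathcal{A}_8,\frac12)$, so it
costs nothing in an HI construction. Theorem \ref{thA} is thus reduced
to the following statement, in which no algebra appears.

\begin{theorem}\label{thC}
There is a space $Y$ satisfying the hypotheses of Theorem \ref{thB}
such that $Y$ and $Y_*$ are HI and $Y^*=Y_*\oplus\R s$.
\end{theorem}

We prove both theorems in full. From outside we use only the
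Hahn--Banach theorem and two textbook facts on bases \cite{LT}: the
principle of small perturbations, and the identity $Y=(Y_*)^*$ for a
monotone boundedly complete basis.

Let us indicate the origin of the ideas. The estimate behind Theorem
\ref{thB} is a version of L.C. Young's inequality for Stieltjes
integrals \cite{Y}. We prove it by the decomposition into step
functions used by R. Coifman, J.L. Rubio de Francia and S. Semmes
\cite{CRS}. E. Berkson \cite{B} has related multiplier theorems for
spectral decompositions of super-reflexive spaces. The model for the
product is the algebra structure of the James space, found by
A.D. Andrew and W.L. Green \cite{AG}. Algebras of James type were
realized as algebras of diagonal operators by P. Motakis, D. Puglisi
and A. Tolias \cite{MPT}, who also showed that the HI algebra of
\cite{ADT} is a Calkin algebra. The new point here is that Young's
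argument applies to an ordinary HI norm.

The space $Y$ is of a known kind. It uses the coding of \cite{MR} and
\cite{GM}, the mixed Tsirelson frame of \cite{AD}, and the
characteristic functions of intervals as a ground set, as in
\cite{ADT} (see also \cite{AT}). The route through $\ell_1$ averages,
rapidly increasing sequences, exact pairs and dependent sequences also
comes from these works and from \cite{S}. We shorten it in two ways.
The auxiliary space, the tree analysis and the basic inequality are
replaced by Proposition \ref{P:main}. This is a direct estimate, in
the spirit of \cite{S} and \cite{GM}, whose proof takes a few lines.
Also, working inside $\Ker s$ disposes of the ground set and lets us
treat $Y$ and $Y_*$ together.

Spaces on which every operator is scalar plus compact were constructed
by S.A. Argyros and R. Haydon \cite{AH} and recently, in the reflexive
case, by P. Wang and Z. Zhu \cite{WZ}. These results do not contain
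Theorem \ref{thA}. The first space has dual isomorphic to $\ell_1$,
and property (ii) forces $s$-type domination of the summing basis
(Remark \ref{R:char}), which is impossible for a normalized basis of a
reflexive space.

Theorem \ref{thB} is proved in Section 2. In Section 3 we define $Y$.
Section 4 contains the upper estimate, the construction of exact pairs
and the description of $Y^*$. The HI property of $Y$ and $Y_*$ is
established in Section 5, and Section 6 assembles the proof of Theorem
\ref{thA}.

\section{On the identification of $X^*$ with $\Ld(X)$}

In this section we prove Theorem \ref{thB}. We first show that $X^*$
and $\Ld(X)$ coincide whenever $X^*$ is a unital algebra of sequences.
We then derive this property from \eqref{hyp}.

Let $(e_n)_{n\in\N}$ be a linearly independent sequence with dense
span in a Banach space $X$. We identify $a\in X^*$ with the sequence
$a(n)=a(e_n)$, and we write $\one=(1,1,\ldots)$. An operator is
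diagonal if every $e_n$ is an eigenvector of it.

\begin{lemma}\label{L:diag}
Suppose that $\one\in X^*$ and that $X^*$ is closed under pointwise
products, with $\|ab\|\le L\|a\|\|b\|$. Then the formula
$T_ae_n=a(n)e_n$ defines an algebra isomorphism $a\mapsto T_a$ of
$X^*$ onto $\Ld(X)$, and
\[ \|a\|/\|\one\|\le\|T_a\|\le L\|a\|. \]
\end{lemma}

\begin{proof}[\bf Proof.]
For $x\in\spann\{e_n:n\in\N\}$ and $b\in X^*$ we have
$b(T_ax)=(ab)(x)$. Hence $\|T_a\|\le L\|a\|$. If $T\in\Ld(X)$, then
$a=T^*\one$ is the sequence of eigenvalues of $T$. So $T=T_a$ and
$\|a\|\le\|T\|\|\one\|$. Clearly $T_{ab}=T_aT_b$.
\end{proof}

\begin{remark}\label{R:char}
Conversely, suppose that $a\mapsto T_a$ is an isomorphism of $X^*$
onto $\Ld(X)$. Then $\one\in X^*$, because $I$ is diagonal, and
$ab=T_a^*b$ has norm at most $\|T_a\|\|b\|$. For a basis, the
condition $\one\in X^*$ means domination of the summing basis. Thus
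the lemma and its converse are the characterization found in
\cite[Theorems 1.1 and 2.4]{ADT}, with a shorter proof.
\end{remark}

Now let $Y$ be as in Theorem \ref{thB}. For $y\in Y$ put
$\widehat y(n)=y(1)+\cdots+y(n)$ and $\widehat y(0)=0$.

\begin{proposition}\label{P:young}
There is a bounded bilinear map $(y,z)\mapsto y*z$ from $Y\times Y$ to
$Y$ such that $\widehat{y*z}=\widehat y\,\widehat z$.
\end{proposition}

\begin{proof}[\bf Proof.]
By density it suffices to consider finitely supported $y$ and $z$. For
a real sequence $h$ on $\{0,1,2,\ldots\}$ put
\[
R_hz=\sum_{n\ge1}h(n)z(n)d_n,\qquad S_hz=\sum_{n\ge1}h(n-1)z(n)d_n.
\]
Since
\[
\widehat y(n)\widehat z(n)-\widehat y(n-1)\widehat z(n-1)
=\widehat y(n)z(n)+\widehat z(n-1)y(n),
\]
the required vector is $y*z=R_{\widehat y}z+S_{\widehat z}y$. It is
therefore enough to bound $\|R_{\widehat y}z\|$ and
$\|S_{\widehat y}z\|$ uniformly for $\|y\|,\|z\|\le1$.

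Say that $h$ has at most $q$ steps if its domain splits into at most
$q$ intervals on each of which $h$ is constant. In that case
\begin{equation}\label{step}
\|R_hz\|,\ \|S_hz\|\le\|h\|_\infty\|z\|_q\le Cq^\alpha\|h\|_\infty.
\end{equation}

Fix $k\ge0$ and let $\delta_k=C2^{k(\alpha-1)}$. Put $t_0=0$, and let
$t_{i+1}$ be the least $t>t_i$ with
$|\widehat y(t)-\widehat y(t_i)|>\delta_k$, as long as such a $t$
exists. If $t_{2^k}$ were defined, the intervals $E_i=(t_{i-1},t_i]$
would give
\[
2^k\delta_k<\sum_{i=1}^{2^k}|s(E_iy)|\le\|y\|_{2^k}\le C2^{k\alpha}
=2^k\delta_k,
\]
which is absurd. Define $h_k(t)=\widehat y(t_i)$, where $t_i$ is the
last of these points not exceeding $t$. Then $h_k$ has at most $2^k$
steps, $\|\widehat y-h_k\|_\infty\le\delta_k$, and $h_0=0$.

Consequently $\widehat y=\sum_{k\ge0}(h_{k+1}-h_k)$ uniformly. The
$k$th term has at most $3\cdot2^k$ steps and supremum norm at most
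$2\delta_k$. As $z$ is finitely supported, \eqref{step} yields
\[
\|R_{\widehat y}z\|,\ \|S_{\widehat y}z\|\le
2\cdot3^\alpha C^2\sum_{k\ge0}2^{k(2\alpha-1)}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thB}.]
If a series $\sum y(n)d_n$ diverges, it has infinitely many successive
segments of norm greater than some $\e>0$. If its partial sums had
norm at most $M$, then \eqref{hyp} would give $q\e\le Cq^\alpha M$ for
all $q$, which is false. So $(d_n)$ is boundedly complete, and $Y$ is
the dual of $X=Y_*$.

The vectors $e_n=d_1^*+\cdots+d_n^*$ are independent, their span is
dense in $X$, and $e_n(y)=\widehat y(n)$. As a space of sequences,
$X^*$ is therefore $\{\widehat y:y\in Y\}$. Since
$\widehat d_n=\chi_{[n,\infty)}$, it contains $\one$, and it contains
$\chi_E$ with norm at most $2$ for every interval $E$. By Proposition
\ref{P:young}, Lemma \ref{L:diag} applies. In particular the
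projections $P_E=T_{\chi_E}$ are uniformly bounded, so $(e_n)$ is a
Schauder basis of $X$.

Every diagonal operator is $T_{\widehat y}$ for some $y\in Y$. The
expansion $y=\sum y(n)d_n$ gives
\[
T_{\widehat y}=\sum_ny(n)\big(I-P_{[1,n)}\big)
=s(y)I-\sum_ny(n)P_{[1,n)},
\]
with convergence in operator norm. This proves (iii).

It remains to adjust the norm. Passing to the equivalent norm
$\sup_E\|P_Ex\|$, we may assume that $\|P_E\|\le1$ for all intervals
$E$. Put $\tn{a}=\|T_a\|$ for $a\in X^*$. This is an equivalent norm
on $X^*$. It is $w^*$ lower semicontinuous, because
$b(T_ax)=a(T_bx)$ gives
\[ \tn{a}=\sup\{a(T_bx):\ \|b\|\le1,\ \|x\|\le1\}. \]
Hence it is dual to the equivalent norm
$\tn{x}=\sup\{a(x):\tn{a}\le1\}$ on $X$. We have
$\tn{ab}\le\tn{a}\,\tn{b}$ and $\tn{\one}=1$. Lemma \ref{L:diag},
applied to the new norm, now shows that $a\mapsto T_a$ is an isometry.
It sends $e_n^*=\chi_{\{n\}}$ to $e_n^*\otimes e_n$, so (ii) holds.
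The basis is bimonotone, since $\tn{\chi_E}\le1$. It is normalized,
since $|a(n)|\le\tn{a}$ for all $a$, with equality for $a=\one$.
\end{proof}

\section{Definition of the space $Y$}

In this section we define the norming set of $Y$ and check that
\eqref{hyp} holds.

We denote by $(d_n)$ the unit vector basis of $c_{00}$. Elements of
$c_{00}$ also act as functionals, through $f(y)=\sum f(n)y(n)$. The
smallest interval containing $\supp x$ is denoted by $\ran x$. Nonzero
vectors are successive, written $x<y$, if
$\max\supp x<\min\supp y$. A vector is rational if all its coordinates
are rational.

Put
\[
m_0=2,\quad n_0=8,\qquad m_j=m_{j-1}^2,\quad n_j=n_{j-1}^{2m_j}
\quad(j\ge1).
\]
For $j\ge1$ we have $m_j\ge4$ and $n_{j-1}\ge8$, whence
\begin{equation}\label{growth}
2^{-m_j}\le\frac1{m_j^2},\qquad
\frac{2n_{j-1}^{m_j+2}}{n_j}\le2\cdot8^{2-m_j}\le\frac1{m_j^2},\qquad
n_j\ge2m_j^2.
\end{equation}
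Consider the countable set of tuples $(j;f_1,\ldots,f_k)$, where $j$
is odd, $k\ge0$, and $f_1<\cdots<f_k$ are rational. Fix an injection
$\sigma$ of this set into the positive even integers such that
\begin{equation}\label{code}
m_{\sigma(j;f_1,\ldots,f_k)}\ge n_j^2.
\end{equation}

\begin{definition}
For $A\subset c_{00}$ and even $j\ge0$, let $W_j(A)$ consist of the
functionals
\[
\frac1{m_j}(f_1+\cdots+f_p),\qquad 0\le p\le n_j,\quad
f_1<\cdots<f_p\text{ in }A.
\]
For odd $j$, let $W_j(A)$ consist of the functionals
\[ \pm\frac1{m_j}E(f_1+\cdots+f_{n_j}), \]
where $E$ is an interval, $f_1<\cdots<f_{n_j}$ are rational, and
$f_k\in W_{\sigma(j;f_1,\ldots,f_{k-1})}(A)$ for every $k$.

Let $G=\{\pm\chi_E:E\text{ a finite interval}\}$. Let $D$ be the
smallest convex subset of $c_{00}$ which contains $G$ and satisfies
$W_j(D)\subset D$ for all $j\ge0$. We write $W_j=W_j(D)$. The space
$Y$ is the completion of $c_{00}$ under the norm
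$\|y\|=\sup\{f(y):f\in D\}$.
\end{definition}

The set $D$ exists because $W_j(A)$ increases with $A$. Each of the
following three sets has the closure properties required of $D$:
\begin{itemize}
\item the set $\{f\in c_{00}:\|f\|_\infty\le1\}$;
\item the set $\{f\in D:\pm Ef\in D\text{ for all intervals }E\}$;
\item the convex hull of $G\cup\bigcup_jW_j$.
\end{itemize}
By minimality, each of them contains $D$. It follows that $D$ and all
the $W_j$ are symmetric and closed under restriction to intervals, and
that $(d_n)$ is a normalized bimonotone basis of $Y$. It also follows
that
\begin{equation}\label{norm}
\|y\|=\sup\Big\{|g(y)|:\ g\in G\cup\bigcup_{j\ge0}W_j\Big\}.
\end{equation}

\begin{remark}\label{R:ball}
Every $f\in c_{00}$ with $\|f\|_{Y^*}<1$ belongs to $D$. Indeed,
$D\cap\R^N$ is a symmetric convex set which norms
$\spann\{d_1,\ldots,d_N\}$. It is thus dense in the dual unit ball of
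this finite dimensional space. Being convex, it contains the interior
of that ball.
\end{remark}

For $y\in c_{00}$ the definition of $W_j$ gives
\begin{align}
|g(y)|&\le\frac1{m_j}\min\{\|y\|_{n_j},\|y\|_{\ell_1}\}
&&\text{for all $j$ and all }g\in W_j,\label{upper}\\
\|y\|_{n_j}&\le m_j\|y\| &&\text{for even }j.\label{lower}
\end{align}
By \eqref{lower}, if $j$ is even, a sum of at most $n_j$ successive
functionals of norm at most $1$ has norm at most $m_j$.

For $j=0$, \eqref{lower} reads $\|y\|_8\le2\|y\|$. Grouping intervals
in eights, we get $\|y\|_{8q}\le2\|y\|_q$. So
$\|y\|_{8^k}\le2^k\|y\|$, and hence $\|y\|_q\le2q^{1/3}\|y\|$. Since
$G\subset D$, we also have $|s(y)|\le\|y\|$. Thus $Y$ satisfies
\eqref{hyp} with $C=2$ and $\alpha=\frac13$.

\section{The upper estimate and exact pairs}

The main result of this section is Proposition \ref{P:main}. It says
that, to bound an average of length $n_j$, one need only examine the
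sets $W_i$ with $i\ge j$. We use it to construct exact pairs and to
compute $Y^*$.

For a block sequence $(x_k)$ and a finite interval $J$ of indices, we
write $x_J=\sum_{k\in J}x_k$.

\begin{lemma}\label{L:split}
Let $x_1<\cdots<x_N$ have norm at most $1$.
\begin{enumerate}
\item[(a)] If $\theta,c\ge0$ and $\|x_J\|\le\theta\,\#J+c$ for all
$J$, then $\|x_J\|_q\le\theta\,\#J+q(c+2)$ for all $J$ and $q$.
\item[(b)] $\|\frac1N\sum_{k=1}^Nx_k\|_N\le3$.
\item[(c)] If every $x_k$ lies in $\Ker s$, then $|g(x_J)|\le2$ for
all $g\in G$ and all $J$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
For an interval $E$, let $J(E)=\{k\in J:\ran x_k\subset E\}$. This is
an interval, and $Ex_J-x_{J(E)}$ is a sum of at most two vectors of
the form $Ex_k$. So its norm is at most $2$, which gives (c). Disjoint
intervals $E$ give disjoint sets $J(E)$, which gives (a). Part (b) is
the case $\theta=1$, $c=0$, $q=N$ of (a).
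\end{proof}

\begin{proposition}\label{P:main}
Let $j\ge1$ and $\delta>0$, and let $x_1<\cdots<x_{n_j}$ be vectors in
$\Ker s$ of norm at most $1$. Suppose that
\begin{equation}\label{heavy}
|g(x_J)|\le\delta\,\#J+2\qquad\text{for all $J$ and all }
g\in\bigcup_{i\ge j}W_i.
\end{equation}
Then
\[
\Big\|\frac1{n_j}\sum_{k=1}^{n_j}x_k\Big\|_{n_{j-1}}
\le\delta+\frac2{m_j^2}.
\]
\end{proposition}

\begin{proof}[\bf Proof.]
Put $n=n_{j-1}$. We show by induction on $t\ge0$ that
\begin{equation}\label{ind1}
\|x_J\|\le(\delta+2^{-t})\,\#J+n^{t+1}\qquad\text{for all }J.
\end{equation}
For $t=0$ this follows from the triangle inequality. If \eqref{ind1}
holds for $t$, then Lemma \ref{L:split}(a) gives
\begin{equation}\label{ind2}
\|x_J\|_n\le(\delta+2^{-t})\,\#J+2n^{t+2}.
\end{equation}
For $g\in W_i$ with $i<j$, \eqref{upper} and \eqref{ind2} yield
\[
|g(x_J)|\le\tfrac12\|x_J\|_n\le(\delta+2^{-t-1})\,\#J+n^{t+2}.
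\]
The last expression also bounds $|g(x_J)|$ for $g\in W_i$ with
$i\ge j$, by \eqref{heavy}, and for $g\in G$, by Lemma
\ref{L:split}(c). By \eqref{norm}, this proves \eqref{ind1} for $t+1$.

Now take $t=m_j$ and $J=\{1,\ldots,n_j\}$ in \eqref{ind2}, divide by
$n_j$, and use \eqref{growth}.
\end{proof}

\begin{definition}
A block sequence $(x_k)_{k\in\N}$ in $\Ker s$ is a rapidly increasing
sequence (RIS) if there are $j_1<j_2<\cdots$ such that, for all $k$,
\[
\|x_k\|_{n_{j_k}}\le1\qquad\text{and}\qquad
m_{j_{k+1}}\ge2^k\|x_k\|_{\ell_1}.
\]
\end{definition}

\begin{lemma}\label{L:ris}
Let $(x_k)$ be a RIS. Then $|g(x_J)|\le\#J/m_i+2$ for all $i$, all
$g\in W_i$ and all $J$. Moreover, for all $j\ge1$,
\[
\Big\|\frac1{n_j}\sum_{k=1}^{n_j}x_k\Big\|_{n_{j-1}}\le\frac2{m_j}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
By \eqref{upper}, we have $|g(x_k)|\le1/m_i$ if $i\le j_k$, and
$|g(x_k)|\le2^{-k}$ if $i\ge j_{k+1}$. At most one $k$ falls under
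neither case, and for this $k$ we have $|g(x_k)|\le1$. This proves the
first assertion. The second follows from Proposition \ref{P:main} with
$\delta=1/m_j$.
\end{proof}

By a block subspace we mean the linear span, not closed, of an
infinite block sequence. In order to handle $Y$ and $Y_*$ at once, we
call $(U,V)$ an \emph{admissible couple} in either of two cases.
\begin{enumerate}
\item[(I)] $U$ is a block subspace of $Y$ contained in $\Ker s$, and
$V=c_{00}\subset Y_*$.
\item[(II)] $U=c_{00}\cap\Ker s\subset Y$, and $V$ is a block subspace
of $Y_*$ spanned by a rational block sequence.
\end{enumerate}
The support of a pair $(x,f)\in U\times V$ is $\supp x\cup\supp f$.
Pairs are successive if their supports are. The next lemma is the
usual blocking argument of R.C. James \cite{J}, together with its dual
form.

\begin{lemma}\label{L:av}
Let $(U,V)$ be admissible and $q\ge2$. There is a pair
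$(x,f)\in U\times V$, supported beyond any prescribed integer, such
that $\|x\|_q\le1$, $f$ is a rational element of $D$, and
$f(x)>\frac1{12}$.
\end{lemma}

\begin{proof}[\bf Proof.]
It is enough to find such a pair with the condition $\|f\|\le1$ in
place of ``$f$ is a rational element of $D$''. A small perturbation
inside $V$ then makes $f$ rational and of norm less than $1$, and
Remark \ref{R:ball} applies. Choose an even $j\ge2$ with
$n_{j-1}\ge q$, and put $r=m_j$. Then $q^r\le n_j$ and $2^r>m_j$. All
vectors below are chosen beyond the prescribed integer.

{\bf Case (I).} Take $q^r$ successive norm one vectors of $U$ and call
them level $0$. Form level $t+1$ by averaging the vectors of level $t$
in consecutive groups of $q$. By \eqref{lower}, the single vector of
level $r$ has norm at least $1/m_j>2^{-r}$. Let $t\ge1$ be the first
level containing a vector $y$ with $\|y\|>2^{-t}$. Then $y$ is the
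average of $q$ successive vectors of norm at most $2^{1-t}$. So
$\|y\|_q<6\|y\|$ by Lemma \ref{L:split}(b). Take $x=y/\|y\|_q$, and
let $f$ be a norming functional for $y$ supported in $\ran y$.

{\bf Case (II).} For level $0$ take $q^r$ successive norm one
functionals of $V$, leaving an unused coordinate after the range of
each. Form the higher levels with sums instead of averages. The
functional of level $r$ has norm at most $m_j<2^r$. Let $t\ge1$ be the
first level containing a functional $h$ with $\|h\|<2^t$. Then
$h=h_1+\cdots+h_q$, where the $h_l$ belong to level $t-1$ and
$\|h_l\|\ge2^{t-1}$. Choose norm one vectors $y_l$, supported in
$\ran h_l$, with $h_l(y_l)=\|h_l\|$, and put
\[ z_l=y_l-s(y_l)\,d_{1+\max\supp h_l}. \]
The $z_l$ are successive elements of $U$ with $\|z_l\|\le2$ and
$h(z_l)\ge2^{t-1}$. Take $x=\frac1{6q}\sum_lz_l$ and $f=h/\|h\|$. Then
$f(x)>\frac1{12}$, and $\|x\|_q\le1$ by Lemma \ref{L:split}(b).
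\end{proof}

\begin{definition}
Let $j\ge2$ be even. A pair $(x,f)$ is $j$-exact if
$x\in c_{00}\cap\Ker s$, $\|x\|\le1$, $f$ is a rational element of
$W_j$, $f(x)=\frac1{24}$, and
\begin{equation}\label{exact}
|g(x)|\le\frac1{m_{\min\{i,j\}}}\qquad\text{whenever }g\in W_i
\text{ and }i\ne j.
\end{equation}
\end{definition}

\begin{lemma}\label{L:exact}
Let $(U,V)$ be admissible and let $j\ge2$ be even. Then $U\times V$
contains $j$-exact pairs supported beyond any prescribed integer.
\end{lemma}

\begin{proof}[\bf Proof.]
Apply Lemma \ref{L:av} repeatedly, with $q=n_{j_k}$ at the $k$th step
and with $j_k$ chosen large in terms of $x_{k-1}$. We obtain
successive pairs $(x_k,f_k)$, beyond the prescribed integer, for which
$(x_k)$ is a RIS. Put
\[
y=\frac{m_j}{2n_j}\sum_{k=1}^{n_j}x_k,\qquad
f=\frac1{m_j}\sum_{k=1}^{n_j}f_k.
\]
Then $f\in W_j\cap V$ is rational and $f(y)>\frac1{24}$. Lemma
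\ref{L:ris} gives $\|y\|\le\|y\|_{n_{j-1}}\le1$. Let $g\in W_i$. If
$i<j$, then $|g(y)|\le1/m_i$ by \eqref{upper}. If $i>j$, then Lemma
\ref{L:ris} and \eqref{growth} give
\[ |g(y)|\le\frac{m_j}{2m_i}+\frac{m_j}{n_j}\le\frac1{m_j}. \]
So $x=y/(24f(y))$ has all the required properties.
\end{proof}

\begin{proposition}\label{P:qr}
$Y^*=Y_*\oplus\R s$.
\end{proposition}

\begin{proof}[\bf Proof.]
We have $s\notin Y_*$, since $s(d_n)=1$ for all $n$, while
$f(d_n)\to0$ for $f\in Y_*$. Let $\psi\in Y^*$. Let $Z_N$ be the space
of finitely supported vectors annihilated by $s,d_1^*,\ldots,d_N^*$,
and let $\e_N$ be the norm of $\psi|_{Z_N}$.

We claim that $\e_N\to0$. Otherwise there are $\e>0$ and a normalized
block sequence $(y_l)$ in $\Ker s$ with $\psi(y_l)\ge3\e$. By Lemma
\ref{L:split}(b), every vector
$x=\frac1{3q}(y_{l+1}+\cdots+y_{l+q})$ satisfies $\|x\|_q\le1$, and
also $\psi(x)\ge\e$. We can thus select a RIS $(x_k)$ with
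$\psi(x_k)\ge\e$ for all $k$. Lemma \ref{L:ris} then gives
$\e\le2\|\psi\|/m_j$ for every $j\ge1$, a contradiction.

By the Hahn--Banach theorem, $\psi|_{Z_N}$ has an extension
$\psi_N\in Y^*$ of norm $\e_N$. The difference $\psi-\psi_N$ vanishes
on $Z_N$, so it is a linear combination of $s,d_1^*,\ldots,d_N^*$.
Hence $\psi$ belongs to the closed subspace $Y_*+\R s$.
\end{proof}

\section{Dependent sequences and the HI property of $Y$ and $Y_*$}

We now apply Proposition \ref{P:main} a second time, to alternating
sums. The resulting inequality gives the HI property of both spaces.

\begin{definition}
Let $j$ be odd. A $j$-dependent sequence is a sequence
$(x_k,f_k)_{k=1}^{n_j}$ of successive pairs such that each $(x_k,f_k)$
is $j_k$-exact, where $j_k=\sigma(j;f_1,\ldots,f_{k-1})$.
\end{definition}

For such a sequence we have $\frac1{m_j}\sum_kf_k\in W_j$. The indices
$j_k$ are distinct, and $m_{j_k}\ge n_j^2$ by \eqref{code}. By Lemma
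\ref{L:exact}, a $j$-dependent sequence can be built one pair at a
time, each pair being taken from any admissible couple we choose.

\begin{proposition}\label{P:dep}
Every $j$-dependent sequence satisfies
\[
\Big\|\frac1{n_j}\sum_{k=1}^{n_j}(-1)^kx_k\Big\|\le\frac3{m_j^2}.
\]
\end{proposition}

\begin{proof}[\bf Proof.]
Put $y_k=(-1)^kx_k$. By Proposition \ref{P:main}, it suffices to
verify \eqref{heavy} for $(y_k)$ with $\delta=1/m_j^2$. Fix an
interval $J$ of indices.

Let $g\in W_i$ with $i>j$. At most one $k$ has $j_k=i$, and for it
$|g(y_k)|\le1$. For all other $k$, \eqref{exact} gives
$|g(y_k)|\le1/m_j^2+1/n_j^2$. Hence $|g(y_J)|\le\#J/m_j^2+2$.

Now let $g=\pm\frac1{m_j}E(g_1+\cdots+g_{n_j})\in W_j$, where
$g_l\in W_{i_l}$ and $i_l=\sigma(j;g_1,\ldots,g_{l-1})$. Let $r$ be
the least index with $g_r\ne f_r$, and let $r=n_j+1$ if there is none.
Since $\sigma$ is injective, $i_l=j_k$ holds exactly when $l=k\le r$.
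We divide the terms $(Eg_l)(y_k)$, for $l\le n_j$ and $k\in J$, into
three groups.
\begin{enumerate}
\item[(a)] The terms with $i_l\ne j_k$. Since $Eg_l\in W_{i_l}$, each
has modulus at most $1/n_j^2$, by \eqref{exact} and \eqref{code}.
Together they contribute at most $1$.
\item[(b)] The term with $l=k=r$, if it is present. It contributes at
most $1$.
\item[(c)] The terms with $l=k<r$, which equal $(-1)^k(Ef_k)(x_k)$.
The indices among these with $\ran f_k\subset E$ form an interval, and
their terms are $(-1)^k/24$. At most two further indices have
$Ef_k\ne0$. So this group contributes at most $3$.
\end{enumerate}
Therefore $|g(y_J)|\le5/m_j\le2$.
\end{proof}

\begin{theorem}\label{T:HI}
The spaces $Y$ and $Y_*$ are HI.
\end{theorem}

\begin{proof}[\bf Proof.]
If a space with a basis is not HI, it has infinite dimensional
subspaces $Z_1,Z_2$ such that, for some constant $L$,
\begin{equation}\label{sum}
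\|z_1\pm z_2\|\le L\|z_1\mp z_2\|\qquad(z_1\in Z_1,\ z_2\in Z_2).
\end{equation}
By the principle of small perturbations we may assume, after changing
$L$, that $Z_1$ and $Z_2$ are spanned by rational block sequences.

For a $j$-dependent sequence put
\[
y=\frac1{n_j}\sum_{k\text{ even}}x_k,\quad
z=\frac1{n_j}\sum_{k\text{ odd}}x_k,\quad
u=\frac1{m_j}\sum_{k\text{ even}}f_k,\quad
v=\frac1{m_j}\sum_{k\text{ odd}}f_k.
\]
We have $\|u+v\|\le1$, and $\|y-z\|\le3/m_j^2$ by Proposition
\ref{P:dep}. Since the pairs are successive,
\[ (u+v)(y+z)=(u-v)(y-z)=\frac1{24m_j}. \]
It follows that
\begin{equation}\label{both}
\|y+z\|\ge\frac{m_j}{72}\|y-z\|\qquad\text{and}\qquad
\|u-v\|\ge\frac{m_j}{72}\|u+v\|,
\end{equation}
and that both left hand sides are nonzero. Fix an odd $j$ with
$m_j>72L$.

Suppose that $Z_1,Z_2\subset Y$. Any two successive vectors have a
nonzero linear combination in $\Ker s$. Passing to further block
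subspaces, we may therefore assume that $Z_1,Z_2\subset\Ker s$. Using
couples of type (I), choose a $j$-dependent sequence with $y\in Z_1$
and $z\in Z_2$. The first inequality in \eqref{both} contradicts
\eqref{sum}.

If $Z_1,Z_2\subset Y_*$, use couples of type (II) to obtain
$u\in Z_1$ and $v\in Z_2$. Now the second inequality in \eqref{both}
contradicts \eqref{sum}.
\end{proof}

Together with Proposition \ref{P:qr} and the verification of
\eqref{hyp} in Section 3, this proves Theorem \ref{thC}.

\section{The Banach algebra $\Ld(\eqs)$ is HI}

It only remains to combine the two parts of the paper.

\begin{proof}[\bf Proof of Theorem \ref{thA}.]
Let $Y$ be the space of Section 3. Let $\eqs$ be $Y_*$, with the norm
and the basis provided by Theorem \ref{thB}. This basis is normalized
and bimonotone, and (ii) and (iii) hold. The spaces $\eqs$ and
$\eqs^*$ are isomorphic to $Y_*$ and $Y$ respectively, so they are HI
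by Theorem \ref{T:HI}. By (ii), the algebra $\Ld(\eqs)$ is HI as well.
Finally, under the identification $\eqs^{**}=Y^*$, the canonical image
of $\eqs$ is $Y_*$. It has codimension one by Proposition \ref{P:qr}.
\end{proof}

\end{document}
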